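\documentclass[12pt]{article}
\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\WIPW}{\mathrm{WIPW}}
\newcommand{\convp}{\overset{p}{\rightarrow}}
\newcommand{\convd}{\overset{d}{\rightarrow}}

\title{A short proof of the weak limit theorem\\ for two-stage adaptive experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the second stage of an experiment is randomized according to the results of the first, \textit{weighted inverse probability weighted} (WIPW) statistics need not be asymptotically normal. Niu and Ren (2025) identified their weak limits at every signal strength, allowing assignment probabilities to vanish. We give a short, elementary proof of their theorem. Each subject contributes three residuals, one for the outcome in each arm and one for the assignment, and these are exactly orthonormal under any sampling rule. Their stagewise sums therefore converge to six independent standard normal variables. The statistics in the theorem are explicit functions of these sums and of sample second moments that converge to constants. The proof needs only characteristic functions, Chebyshev's inequality and the continuous mapping theorem. It gives joint convergence and covers all almost everywhere continuous sampling functions. We also show that a null-boundary condition on step-function rules, used tacitly in the original proof, cannot be omitted.
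\end{abstract}

\section{Introduction}

Many experiments begin with a \textit{pilot stage}, whose results determine how treatments are allocated in a \textit{follow-up stage}. Such a design can direct subjects toward the better treatment, but it complicates inference. If the treatment means differ by $O(N^{-1/2})$, where $N$ is the sample size, the follow-up allocation can remain random in the limit. An estimator that pools the stages then has a random variance, and this variance depends on the pilot part of its own error.

\citet[Theorem 1]{NR} determined the resulting limits for WIPW estimators, their difference, and the studentized difference. Their theorem assumes only moment conditions on the outcomes. It covers zero, weak and strong signals, and under variance-stabilizing weights it lets an assignment probability tend to zero at any rate slower than $1/N$. In this paper we show that the theorem follows from one algebraic identity and one fourth-moment bound.

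\subsection{Relevant literature}

Two lines of work on adaptive experiments bear on our argument.

\textit{Normal limits} can be recovered by standardizing or reweighting, or under stability conditions on the design \citep{ZJM,Hadad,LZ}. The closest idea to ours is that of \citet{ZJM}: least squares statistics standardized within each batch are asymptotically independent normals, even if the assignment probabilities do not concentrate. Our Lemma~\ref{lem:clt} is a statement of the same kind. Its proof is the textbook proof of Lyapunov's theorem, applied conditionally on the pilot data. Combining a conditional and a marginal normal limit in this way is familiar from multiple imputation and two-phase sampling \citep{SW,CR}.

\textit{Sequential Gaussian limits} keep the randomness of the design. \citet{HP} obtain them from limits of experiments. \citet{CN} and \citet{CA} obtain them for batch-level averages under moment conditions, and \citet{CN} already allow almost everywhere continuous policies. These results do not themselves cover studentized WIPW statistics with vanishing probabilities.

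To our knowledge, the only earlier proof of the WIPW theorem is that of \citet{NR}. It whitens each stage by the inverse square root of a covariance matrix, which is random in the second stage. It then proves joint convergence of the whitened sums, the matrix roots, the variances and the probabilities. This takes a conditional form of the normal approximation of \citet{Raic}, eigenvalue and perturbation bounds for the matrix roots, a four-term interpolation, and a Skorokhod representation. Further lemmas treat consistency and the variance estimator. We keep the overall plan of that proof, which is to standardize, take a Gaussian limit and apply a continuous map, but we need none of these tools.

\subsection{Our contributions}

\begin{enumerate}
\item \textbf{An elementary proof.} We split each inverse probability weighted term into an outcome residual and an assignment residual. The split is the usual algebra behind augmented estimators \citep{RRZ}. The point here is that the two arms share one assignment residual, and that the resulting three residuals are orthonormal after scalar rescaling. No matrix has to be inverted, and the only central limit theorem required has a limit that does not depend on the design. The same fourth-moment bound handles studentization. All statistics, both weightings and all signal strengths are treated at once.

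\item \textbf{One condition on the sampling function.} We replace the separate Lipschitz and step-function cases by a single continuity condition. Read literally, the original step-function condition also admits rules that are discontinuous on a set of positive measure. Proposition~\ref{prop:counter} shows that the theorem can fail for these, so they have to be excluded.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:setup} sets up the experiment and the statistics. Section~\ref{sec:results} states the theorem and compares it with the original statement, and Section~\ref{sec:discussion} concludes. Appendix~\ref{app:main} contains the entire proof of the theorem. Appendix~\ref{app:counter} gives the counterexample.

\section{Data generating procedure and test statistic}\label{sec:setup}

\subsection{Two-stage adaptive data collection}

Stage $t\in\{1,2\}$ enrolls $N_t=q_tN$ new subjects, where $q_1,q_2>0$ are fixed and $q_1+q_2=1$. The potential outcome $Y_N(s)$ under treatment $s\in\{0,1\}$ has mean $\mu_N(s)$ and variance $\sigma_N^2(s)$, and its law may change with $N$. Let $\cH_0$ be the trivial $\sigma$-algebra and let $\cH_1$ be generated by the pilot data.

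Given $\cH_{t-1}$, the treatment--outcome pairs $(A_{uN}^{(t)},Y_{uN}^{(t)})$, $1\le u\le N_t$, are i.i.d. Treatment $s$ has conditional probability $H_N^{(t)}(s)$. Given $\cH_{t-1}$ and $A_{uN}^{(t)}=s$, the outcome has the law of $Y_N(s)$. This is the observed-data model implied by i.i.d.\ potential outcomes, consistency and unconfoundedness. Write
\[
\hat\Lambda_{uN}^{(t)}(s)\equiv\frac{\ind(A_{uN}^{(t)}=s)\,Y_{uN}^{(t)}}{H_N^{(t)}(s)},
\qquad [x]_l\equiv\min\{1-l,\max\{l,x\}\}.
\]
The probabilities are chosen as follows.
\begin{enumerate}
\item \textbf{Pilot stage:} $H_N^{(1)}(s)=e(s)$ is fixed, with $e(0)+e(1)=1$. The interim statistic is
\[
D_N\equiv N_1^{-1/2}\sum_{u=1}^{N_1}\big(\hat\Lambda_{uN}^{(1)}(0)-\hat\Lambda_{uN}^{(1)}(1)\big).
\]
\item \textbf{Follow-up stage:} for a Borel sampling function $e(0,\cdot):[-\infty,\infty)\to[0,1]$ and a clipping level $l_N\in(0,1/2)$,
\[
H_N^{(2)}(0)=[e(0,D_N)]_{l_N},\qquad H_N^{(2)}(1)=1-H_N^{(2)}(0).
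\]
\end{enumerate}

\subsection{Weighted IPW test statistic}

For an exponent $m$, the stage weights, the estimator and its variance estimator are
\begin{gather*}
\omega_N^{(t)}(s)\equiv\frac{q_t\,H_N^{(t)}(s)^m}{\sum_{r=1}^2q_r\,H_N^{(r)}(s)^m},\qquad
\WIPW(s)\equiv\sum_{t=1}^2\frac{\omega_N^{(t)}(s)}{N_t}\sum_{u=1}^{N_t}\hat\Lambda_{uN}^{(t)}(s),\\
\hat V_N(s)\equiv\sum_{t=1}^2\frac{\omega_N^{(t)}(s)^2}{N_t^2}\sum_{u=1}^{N_t}\big(\hat\Lambda_{uN}^{(t)}(s)-\WIPW(s)\big)^2.
\end{gather*}
The unnormalized and normalized test statistics are
\[
T_N\equiv\WIPW(0)-\WIPW(1),\qquad W_N\equiv\frac{\sqrt N\,T_N}{\hat S_N},
\]
where $\hat S_N\equiv(N\hat V_N(0)+N\hat V_N(1))^{1/2}$. Ratios may be defined arbitrarily on the event $\{\hat S_N=0\}$, whose probability will tend to zero. The signal strength is $c_N\equiv\sqrt N(\mu_N(0)-\mu_N(1))$.

\section{Theoretical results}\label{sec:results}

\subsection{General theory: weak limits at every signal strength}

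\begin{assumption}[Moment conditions]\label{as:moment}
For each $s$, we have $\inf_N\sigma_N(s)>0$ and $\sup_N\E[Y_N(s)^4]<\infty$, and the limits $\mu(s)\equiv\lim_N\mu_N(s)$ and $\sigma(s)\equiv\lim_N\sigma_N(s)$ exist. Also, $c_N\to c\in[-\infty,0]$.
\end{assumption}

\begin{assumption}[Sampling designs]\label{as:design}
We have $0<e(0)<1$. If $c$ is finite, $e(0,\cdot)$ is continuous at Lebesgue-almost every real point. If $c=-\infty$, it is continuous at $-\infty$.
\end{assumption}

\begin{assumption}[Constant weighting]\label{as:const}
We have $m=0$, and $l_N=\bar l\in(0,1/2)$ for all $N$.
\end{assumption}

\begin{assumption}[Adaptive weighting]\label{as:adapt}
We have $m=1/2$, $l_N\to0$ and $Nl_N\to\infty$.
\end{assumption}

\paragraph{Form of limiting distributions.}
Let $l\equiv\lim_Nl_N$. Given limiting probabilities $H^{(t)}(s)$, put
\[
V^{(t)}(s)\equiv\sigma^2(s)+\big(1-H^{(t)}(s)\big)\mu^2(s),\qquad
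\mathrm{Cov}^{(t)}\equiv-\Big(\frac{H^{(t)}(0)H^{(t)}(1)}{V^{(t)}(0)V^{(t)}(1)}\Big)^{1/2}\mu(0)\mu(1),
\]
and let $\Sigma^{(t)}$ be the $2\times2$ correlation matrix with off-diagonal entry $\mathrm{Cov}^{(t)}$. For the pilot stage, take $H^{(1)}(s)\equiv e(s)$ and $A^{(1)}=(A^{(1)}(0),A^{(1)}(1))\sim N(0,\Sigma^{(1)})$. For the follow-up stage, take
\begin{gather*}
D\equiv\sqrt{q_1}\,c+\sum_{s=0}^1(-1)^s\Big(\frac{V^{(1)}(s)}{e(s)}\Big)^{1/2}A^{(1)}(s),\\
H^{(2)}(0)\equiv[e(0,D)]_l,\qquad H^{(2)}(1)\equiv1-H^{(2)}(0),\qquad A^{(2)}\mid A^{(1)}\sim N(0,\Sigma^{(2)}).
\end{gather*}
The limiting weights are $\bar w^{(t)}(s)\equiv a^{(t)}(s)V^{(t)}(s)^{1/2}$, where
\begin{equation}\label{eq:a}
a^{(t)}(s)\equiv
\begin{cases}
\big(q_t/H^{(t)}(s)\big)^{1/2}&\text{if }m=0,\\[3pt]
q_t^{1/2}\big/\sum_{r=1}^2q_rH^{(r)}(s)^{1/2}&\text{if }m=1/2.
\end{cases}
\end{equation}
Finally, define
\[
\bar\W(s)\equiv\sum_{t=1}^2\bar w^{(t)}(s)A^{(t)}(s),\quad
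\W_{\mathcal U}\equiv\bar\W(0)-\bar\W(1),\quad
\W_{\mathcal N}\equiv\frac{\W_{\mathcal U}}{\big(\sum_{s,t}\bar w^{(t)}(s)^2\big)^{1/2}}.
\]

\begin{theorem}[Weak convergence; \citealp{NR}]\label{thm:main}
Let Assumptions~\ref{as:moment} and~\ref{as:design} hold, together with either Assumption~\ref{as:const} or Assumption~\ref{as:adapt}. Then, jointly,
\begin{gather*}
\sqrt N\big(\WIPW(s)-\mu_N(s)\big)\convd\bar\W(s)\quad(s=0,1),\\
\sqrt N\,T_N-c_N\convd\W_{\mathcal U},\qquad W_N-c_N/\hat S_N\convd\W_{\mathcal N}.
\end{gather*}
\end{theorem}

\noindent The proof is in Appendix~\ref{app:main}.

\subsection{Remarks on the assumptions and the original statement}

\begin{remark}[Conventions]
A few displayed definitions in \citet{NR} differ from those used in their proofs, and we follow the proofs. Thus $W_N$ carries the factor $\sqrt N$, and $H^{(2)}$ is clipped on both sides. The adaptive weight in \eqref{eq:a} is the one in their Appendix~S1, with a common factor cancelled so that it is defined when $H^{(2)}(s)=0$. Their shift $c/\sqrt2$ is our $\sqrt{q_1}\,c$ in the case $q_1=1/2$, to which their proof specializes.
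\end{remark}

\begin{remark}[Sampling functions]\label{rem:design}
Assumptions~\ref{as:moment}, \ref{as:const} and~\ref{as:adapt} are those of \citet{NR}. In place of Assumption~\ref{as:design}, they allow two classes of sampling functions. The first consists of Lipschitz functions on $[-\infty,\infty)$, understood there to be continuous at $-\infty$. These satisfy Assumption~\ref{as:design}.

The second class consists of the step functions
\begin{equation}\label{eq:step}
e(0,x)=\sum_{k=1}^K b_k\ind\big(g(x)\in C_k\big),\qquad b_k\in[0,1].
\end{equation}
Here $g$ is continuous with $g(-\infty)=-\infty$, $C_1=[-\infty,m_1]$, and $C_2,\dots,C_K$ are disjoint open sets with union $(m_1,\infty)$. Such a function is locally constant off the boundary of $\{g\le m_1\}$, and in particular near $-\infty$. Assumption~\ref{as:design} therefore holds whenever $c=-\infty$ or this boundary is Lebesgue null. For finite $c$, the original proof uses $\P[g(D)=m_1]=0$, which implies that the boundary is null. It deduces this from continuity of $g$ alone, and the next result shows that a further hypothesis is needed.
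\end{remark}

\begin{proposition}[The boundary condition cannot be dropped]\label{prop:counter}
There is an experiment satisfying Assumptions~\ref{as:moment} and~\ref{as:const}, with $e(0)=1/2$ and a sampling function of the form~\eqref{eq:step}, in which $\sqrt N(\WIPW(0)-\mu_N(0))$ does not converge weakly to $\bar\W(0)$.
\end{proposition}

\noindent The proof is in Appendix~\ref{app:counter}. It plays no part in the proof of Theorem~\ref{thm:main}.

\section{Conclusion and discussion}\label{sec:discussion}

The proof separates the roles of the assumptions. The moment bounds and the condition $Nl_N\to\infty$ give a Gaussian limit that is the same for every design. Continuity of the sampling function is used once, to pass to the limit in the follow-up probability. The weighting matters only because the coefficients \eqref{eq:a} must be continuous on the range of that probability. This explains why constant weighting needs a fixed clipping level and adaptive weighting does not.

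We have treated only the weak limit theorem. The convergence rates and the simulation-based tests of \citet{NR} are separate results and are not reproved here.

\begin{thebibliography}{99}

\bibitem[Billingsley(1999)]{Bill}
P.~Billingsley. \textit{Convergence of Probability Measures}, 2nd edition. Wiley, 1999.

\bibitem[Che and Namkoong(2023)]{CN}
E.~Che and H.~Namkoong. Adaptive experimentation at scale: A computational framework for flexible batches. arXiv:2303.11582, 2023.

\bibitem[Chen and Andrews(2023)]{CA}
J.~Chen and I.~Andrews. Optimal conditional inference in adaptive experiments. arXiv:2309.12162, 2023.

\bibitem[Chen and Rao(2007)]{CR}
J.~Chen and J.~N.~K. Rao. Asymptotic normality under two-phase sampling designs. \textit{Statistica Sinica}, 17:1047--1064, 2007.

\bibitem[Hadad et~al.(2021)]{Hadad}
V.~Hadad, D.~A. Hirshberg, R.~Zhan, S.~Wager and S.~Athey. Confidence intervals for policy evaluation in adaptive experiments. \textit{Proceedings of the National Academy of Sciences}, 118(15), 2021.

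\bibitem[Hirano and Porter(2023)]{HP}
K.~Hirano and J.~R. Porter. Asymptotic representations for sequential decisions, adaptive experiments, and batched bandits. arXiv:2302.03117, 2023.

\bibitem[Li and Zhao(2026)]{LZ}
X.~Li and A.~Zhao. Design-based theory for causal inference from adaptive experiments. arXiv:2602.21998, 2026.

\bibitem[Niu and Ren(2025)]{NR}
Z.~Niu and Z.~Ren. Assumption-lean weak limits and tests for two-stage adaptive experiments. arXiv:2505.10747, 2025 (revised version).

\bibitem[Rai\v{c}(2018)]{Raic}
M.~Rai\v{c}. A multivariate central limit theorem for Lipschitz and smooth test functions. arXiv preprint, 2018.

\bibitem[Robins et~al.(1994)]{RRZ}
J.~M. Robins, A.~Rotnitzky and L.~P. Zhao. Estimation of regression coefficients when some regressors are not always observed. \textit{Journal of the American Statistical Association}, 89:846--866, 1994.

\bibitem[Schenker and Welsh(1988)]{SW}
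N.~Schenker and A.~H. Welsh. Asymptotic results for multiple imputation. \textit{Annals of Statistics}, 16:1550--1566, 1988.

\bibitem[Zhang et~al.(2020)]{ZJM}
K.~W. Zhang, L.~Janson and S.~A. Murphy. Inference for batched bandits. \textit{Advances in Neural Information Processing Systems}, 33, 2020.

\end{thebibliography}

\appendix
\renewcommand{\thesection}{S\arabic{section}}

\begin{center}
\Large\bfseries Appendix
\end{center}

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_{\mathrm F}$ for the Frobenius norm. Besides L\'evy's continuity theorem and Slutsky's lemma, we use the continuous mapping theorem in the following form: if $X_N\convd X$ in a metric space and a Borel map $f$ is almost surely continuous at $X$, then $f(X_N)\convd f(X)$ \citep[Theorem 2.7]{Bill}.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Definitions and proof roadmap}

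\paragraph{Three residuals.}
For subject $u$ in stage $t$, abbreviate $p_s=H_N^{(t)}(s)$, $J_s=\ind(A_{uN}^{(t)}=s)$ and $Y=Y_{uN}^{(t)}$. Define
\[
\xi_{uN}^{(t)}\equiv\left(\frac{J_0\,(Y-\mu_N(0))}{\sigma_N(0)\sqrt{p_0}},\ \
\frac{J_1\,(Y-\mu_N(1))}{\sigma_N(1)\sqrt{p_1}},\ \
\frac{J_0-p_0}{\sqrt{p_0p_1}}\right)^{\!\top}
\]
and
\begin{equation}\label{eq:v}
v_N^{(t)}(0)\equiv\big(\sigma_N(0),\,0,\,\mu_N(0)\sqrt{p_1}\big)^\top,\qquad
v_N^{(t)}(1)\equiv\big(0,\,\sigma_N(1),\,-\mu_N(1)\sqrt{p_0}\big)^\top.
\end{equation}
Since $J_1-p_1=-(J_0-p_0)$, we have the identity
\begin{equation}\label{eq:key}
\sqrt{p_s}\,\big(\hat\Lambda_{uN}^{(t)}(s)-\mu_N(s)\big)
=\frac{J_s(Y-\mu_N(s))}{\sqrt{p_s}}+\mu_N(s)\frac{J_s-p_s}{\sqrt{p_s}}
=v_N^{(t)}(s)^\top\xi_{uN}^{(t)}.
\end{equation}
The data will enter only through
\[
Z_N^{(t)}\equiv\frac1{\sqrt{N_t}}\sum_{u=1}^{N_t}\xi_{uN}^{(t)}
\qquad\text{and}\qquad
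Q_N^{(t)}\equiv\frac1{N_t}\sum_{u=1}^{N_t}\xi_{uN}^{(t)}\xi_{uN}^{(t)\top}.
\]

\paragraph{Their limiting counterparts.}
Let $G^{(1)},G^{(2)}$ be independent $N(0,I_3)$ vectors. Define $v^{(t)}(s)$ by \eqref{eq:v} with $\mu,\sigma,H^{(t)}$ in place of $\mu_N,\sigma_N,H_N^{(t)}$. Then $\|v^{(t)}(s)\|^2=V^{(t)}(s)>0$, and the cosine of the angle between $v^{(t)}(0)$ and $v^{(t)}(1)$ is $\mathrm{Cov}^{(t)}$. The Gaussian vectors of Section~\ref{sec:results} can therefore be realized as
\begin{equation}\label{eq:A}
A^{(t)}(s)=v^{(t)}(s)^\top G^{(t)}\big/\|v^{(t)}(s)\|,
\end{equation}
first for $t=1$ and then for $t=2$. The conditional law of $A^{(2)}$ is the required one because $v^{(2)}$ is a function of $A^{(1)}$, which is independent of $G^{(2)}$.

\paragraph{Roadmap.}
Write $Z_N=(Z_N^{(1)},Z_N^{(2)})$ and $G=(G^{(1)},G^{(2)})$. Step 1 finds the limits of $Z_N$ and $Q_N^{(t)}$. Step 2 adjoins the follow-up probability. Step 3 expresses the statistics in terms of these quantities.

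\subsection{Step 1: the residuals}

\begin{lemma}[A limit that does not depend on the design]\label{lem:clt}
Let Assumption~\ref{as:moment} hold, with $0<e(0)<1$ and $Nl_N\to\infty$. For any $\cH_1$-measurable follow-up probabilities in $[l_N,1-l_N]$, we have $Z_N\convd G$ and $Q_N^{(t)}\convp I_3$ for $t=1,2$.
\end{lemma}

\begin{proof}
Fix $t$, write $\E_t=\E[\,\cdot\mid\cH_{t-1}]$, and let $\xi=\xi_{1N}^{(t)}$. Under $\E_t$, each coordinate of $\xi$ has mean zero and variance one. The first two coordinates have product zero. They also have mean zero given the assignment, so they are orthogonal to the third. Hence
\[
\E_t[\xi]=0,\qquad\E_t[\xi\xi^\top]=I_3.
\]
The first two coordinates have fourth moments $\E[(Y_N(s)-\mu_N(s))^4]/(\sigma_N^4(s)p_s)$. The third has fourth moment at most $1/(p_0p_1)$, since its square is at most $1/(p_0p_1)$ and has mean one. In both stages $p_s\ge l_N\min\{e(0),e(1)\}$. Thus, for a nonrandom constant $C$,
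\begin{equation}\label{eq:four}
\E_t\|\xi\|^4\le N_t\,\varepsilon_N,\qquad\text{where }\varepsilon_N\equiv\frac{C}{Nl_N}\to0.
\end{equation}
The residuals in a stage are conditionally i.i.d., so $\E\|Q_N^{(t)}-I_3\|_{\mathrm F}^2\le\E\|\xi\|^4/N_t\le\varepsilon_N$. Chebyshev's inequality gives the second claim.

Now fix $\theta\in\R^3$. By Cauchy--Schwarz and \eqref{eq:four}, $\E_t|\theta^\top\xi|^3\le\|\theta\|^3\sqrt{N_t\varepsilon_N}$. We use $|e^{ix}-1-ix+x^2/2|\le|x|^3/6$ for real $x$, and $|e^{-y}-1+y|\le y^2/2$ for $y\ge0$, to obtain
\[
\Big|\E_t\,e^{i\theta^\top\xi/\sqrt{N_t}}-e^{-\|\theta\|^2/(2N_t)}\Big|
\le\frac{\|\theta\|^3\sqrt{\varepsilon_N}}{6N_t}+\frac{\|\theta\|^4}{8N_t^2}.
\]
Since $|z^n-w^n|\le n|z-w|$ when $|z|,|w|\le1$, it follows that
\[
\Big|\E_t\,e^{i\theta^\top Z_N^{(t)}}-e^{-\|\theta\|^2/2}\Big|
\le\frac{\|\theta\|^3\sqrt{\varepsilon_N}}{6}+\frac{\|\theta\|^4}{8N_t}.
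\]
The right side is nonrandom and tends to zero. As $Z_N^{(1)}$ is $\cH_1$-measurable, we may apply this bound with $t=2$ and then with $t=1$:
\[
\E\,e^{i\theta_1^\top Z_N^{(1)}+i\theta_2^\top Z_N^{(2)}}
=e^{-\|\theta_2\|^2/2}\,\E\,e^{i\theta_1^\top Z_N^{(1)}}+o(1)
\longrightarrow e^{-(\|\theta_1\|^2+\|\theta_2\|^2)/2}.
\]
L\'evy's continuity theorem gives the first claim.
\end{proof}

Assumptions~\ref{as:const} and~\ref{as:adapt} each imply $Nl_N\to\infty$, so the lemma applies in both cases.

\subsection{Step 2: the follow-up probability}

By \eqref{eq:key} and \eqref{eq:A},
\[
D_N=\sqrt{q_1}\,c_N+d_N^\top Z_N^{(1)}\qquad\text{and}\qquad D=\sqrt{q_1}\,c+d^\top G^{(1)},
\]
where the nonrandom vectors $d_N\equiv v_N^{(1)}(0)/\sqrt{e(0)}-v_N^{(1)}(1)/\sqrt{e(1)}$ converge to $d\equiv v^{(1)}(0)/\sqrt{e(0)}-v^{(1)}(1)/\sqrt{e(1)}$. Hence $(Z_N,D_N)\convd(G,D)$ in $\R^6\times[-\infty,\infty)$.

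The first coordinate of $d$ is $\sigma(0)/\sqrt{e(0)}>0$, so $D$ has a density when $c$ is finite. Otherwise $D=-\infty$. In either case, Assumption~\ref{as:design} makes $e(0,\cdot)$ almost surely continuous at $D$. Since $|[x]_{l_N}-[x]_l|\le|l_N-l|\to0$, the continuous mapping theorem and Slutsky's lemma give
\begin{equation}\label{eq:joint}
\big(Z_N,H_N^{(2)}\big)\convd\big(G,H^{(2)}\big).
\end{equation}

\subsection{Step 3: the statistics}

Put $a_N^{(t)}(s)\equiv\omega_N^{(t)}(s)/(q_tH_N^{(t)}(s))^{1/2}$. This is \eqref{eq:a} with $H_N$ in place of $H$. It is a fixed continuous function of $H_N^{(2)}(s)$, which lies in the compact interval $[l,1-l]$. Indeed, $l>0$ when $m=0$, and the denominator in \eqref{eq:a} is at least $q_1\sqrt{e(s)}$ when $m=1/2$. Likewise, $v_N^{(t)}(s)$ is continuous in $(\mu_N,\sigma_N,H_N^{(t)})$. So the arrays $a_N$ and $v_N$ are uniformly bounded, and \eqref{eq:joint} gives
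\begin{equation}\label{eq:all}
(Z_N,a_N,v_N)\convd(G,a,v).
\end{equation}

Fix $s$, suppress it from the notation, and let $\delta_N\equiv\WIPW-\mu_N$. The stage weights sum to one, so \eqref{eq:key} yields
\begin{equation}\label{eq:num}
\sqrt N\,\delta_N=\sum_{t=1}^2a_N^{(t)}\,v_N^{(t)\top}Z_N^{(t)}.
\end{equation}
In particular, $\delta_N\convp0$. Using \eqref{eq:key} again, and then Lemma~\ref{lem:clt},
\begin{align}
N\hat V_N
&=\sum_{t=1}^2\big(a_N^{(t)}\big)^2\,\frac1{N_t}\sum_{u=1}^{N_t}\Big(v_N^{(t)\top}\xi_{uN}^{(t)}-\sqrt{H_N^{(t)}}\,\delta_N\Big)^2\notag\\
&=\sum_{t=1}^2\big(a_N^{(t)}\big)^2\Big(v_N^{(t)\top}Q_N^{(t)}v_N^{(t)}
-2\delta_N\sqrt{H_N^{(t)}/N_t}\;v_N^{(t)\top}Z_N^{(t)}+H_N^{(t)}\delta_N^2\Big)\notag\\
&=\sum_{t=1}^2\big(a_N^{(t)}\big)^2\big\|v_N^{(t)}\big\|^2+o_p(1).\label{eq:den}
\end{align}
Recall that $a^{(t)}(s)\|v^{(t)}(s)\|=\bar w^{(t)}(s)$. Combining \eqref{eq:all}--\eqref{eq:den} with \eqref{eq:A}, we get
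\[
\Big(\sqrt N\delta_N(0),\ \sqrt N\delta_N(1),\ \hat S_N^2\Big)\convd
\Big(\bar\W(0),\ \bar\W(1),\ \sum_{s,t}\bar w^{(t)}(s)^2\Big).
\]
The last limit is strictly positive, so $\P[\hat S_N=0]\to0$. Finally,
\[
\sqrt N\,T_N-c_N=\sqrt N\delta_N(0)-\sqrt N\delta_N(1),\qquad
W_N-\frac{c_N}{\hat S_N}=\frac{\sqrt N\,T_N-c_N}{\hat S_N},
\]
and the continuous mapping theorem completes the proof. \qed

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Take $q_1=e(0)=1/2$, $m=0$ and $\bar l=1/8$, and let both potential outcomes be uniform on $\{-1,1\}$. Then $c=0$ and $D\sim N(0,4)$. Every $D_N$ takes its values in the countable set $E\equiv\{2k/\sqrt n:k\in\mathbb Z,\ n\ge1\}$. Choose an open set $O\subset(0,\infty)$ of Lebesgue measure at most one that contains $E\cap(0,\infty)$. For a Borel set $B\subset\R$, put
\[
e_B(0,x)\equiv\tfrac12+\tfrac14\ind(x\in B).
\]
The function $g(x)\equiv\min\{x,0\}+\operatorname{dist}(x,\R\setminus O)$ is continuous, tends to $-\infty$ at $-\infty$, and satisfies $\{g>0\}=O$. Hence $e_O$ has the form \eqref{eq:step} with $m_1=0$.

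The rules $e_O$ and $e_{(0,\infty)}$ agree on $E$, so they generate the same experiment for every $N$. Theorem~\ref{thm:main} applies to $e_{(0,\infty)}$ and gives the true limit. For a general $B$, the variable $\bar\W(0)$ defined from $e_B$ has second moment
\[
\sum_{t=1}^2q_t\,\E\Big[\frac1{H^{(t)}(0)}\Big]=2-\frac13\,\P[D\in B].
\]
Since $\P[D\in O]\le(8\pi)^{-1/2}<1/2=\P[D>0]$, the law of $\bar\W(0)$ defined from $e_O$ differs from the true limit. \qed

\end{document}
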